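\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\title{A short proof of convergence for an elapsed time model\\
with strongly coupled neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'aceres, Perthame, Salort and Torres proved that the elapsed time model with a
fixed refractory period converges to its steady state when the network is
inhibitory or weakly excitatory. Their proof uses compactness and a study of the
limiting trajectories. We give a direct proof by counting discharges. The number
of discharges in excess of the stationary one solves a linear delay equation, and
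its range shrinks by a fixed factor during each refractory period.

This argument also gives the exponential rate conjectured by those authors, and it
applies unchanged to some strongly excitatory networks. As a complement, we obtain
their piece-wise monotone periodic solutions by a single quadrature.
\end{abstract}

\noindent\makebox[1in]{\hrulefill}\newline
2010 \textit{Mathematics Subject Classification.} 35B40, 34K25, 35B10, 92B20.\newline
\textit{Keywords and phrases.} Age-structured equations; Neural networks;
Delay differential equations; Exponential convergence.

\section{Introduction}

The elapsed time model describes a neural network through the time that each neuron
has spent since it last fired. A basic question is whether the activity of the
network settles down or keeps oscillating. For weak interactions, relaxation to
equilibrium was obtained by Pakdaman et al.~\cite{PPD} with entropy methods, by
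Mischler and Weng~\cite{MW} with spectral methods, and by Ca\~nizo and
Yolda\c{s}~\cite{CY} with Doeblin's theory. Strong interactions were treated by
C\'aceres et al.~\cite{CPST} for the system
\begin{equation}\label{model}
\begin{cases}
\partial_t n+\partial_s n+p(s,N(t))\,n=0, & t>0,\ s>0,\\[2pt]
N(t)=n(t,0)=\int_0^\infty p(s,N(t))\,n(t,s)\,ds, & t>0,\\[2pt]
n(0,s)=n_0(s), & s>0.
\end{cases}
\end{equation}
Here $n(t,s)$ is the density of neurons of age $s$, $N(t)$ is the activity, and
$n_0$ is any probability density. Throughout, the firing rate is
\begin{equation}\label{rate}
p(s,u)=\varphi(u)\mathbf 1_{\{s>\sigma\}},\qquad
\varphi\in\mathcal C^1[0,\infty),\qquad 0<p_0\le\varphi\le p_\infty,
\end{equation}
where $\sigma>0$ is the refractory period.

By a solution we mean a pair of non-negative measurable functions $(n,N)$, with
$n\in L^\infty_{\rm loc}([0,\infty);L^1_s)$, which satisfies the transport equation
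along characteristics and the second line of \eqref{model} for every $t>0$.
Integration in $s$ gives $\frac{d}{dt}\int n\,ds=N-\int pn\,ds=0$, and therefore
\begin{equation}\label{conserv}
\int_0^\infty n(t,s)\,ds=1,\qquad 0\le N(t)\le p_\infty .
\end{equation}
Set $\psi(u)=u/\varphi(u)$. The main convergence result of \cite{CPST} (Theorem~3
there) states that $n$ and $N$ tend to the unique steady state provided that
\begin{equation}\label{hyp}
\psi'>0\quad\text{on }[0,p_\infty].
\end{equation}
Every inhibitory network ($\varphi'\le0$) satisfies \eqref{hyp}. An excitatory
network ($\varphi'>0$) is called weakly excitatory if it satisfies \eqref{hyp}, and
strongly excitatory if $\psi'$ changes sign.

The proof in \cite{CPST}, which is also the one presented in the survey of Carrillo
and Roux \cite[Section~4.5.3]{CR}, starts from a delay differential equation for
$N$. It compares the extrema of $N$ on consecutive intervals, extracts a limit of
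time translates, and shows that this limit is constant by following its extrema
backwards in time and averaging. It gives no rate, and exponential convergence is
conjectured in \cite[Section~6]{CPST}. Later, Perthame et al.~\cite{PRS} found an
$L^1$ non-expansion property for general inhibitory rates. They deduce exponential
convergence when $p$ has a positive lower bound at all ages, which excludes
\eqref{rate}. Without that bound they use strict inhibition and again a compactness
argument. Linear stability for the rate \eqref{rate} is studied by C\'aceres et
al.~\cite{CCT}.

Our purpose is to prove the whole theorem, with an exponential rate, from one
elementary estimate. The point is to work with the \emph{primitive} $U$ of $N-N^*$,
where $N^*$ is the stationary activity. Conservation of mass then reads
\[
U'(t)=a(t)\bigl(U(t-\sigma)-U(t)\bigr)
\]
with a bounded coefficient $a\ge0$, and an integrating factor shows that the
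oscillation of $U$ decays geometrically. No compactness is involved, there is no
limit to identify, and $N$ is never differentiated or even assumed continuous.

Apart from this choice of unknown, the ingredients are known, and we prove each of
them where it is used. The identity \eqref{mass} and the comparison of extrema on
consecutive intervals come from \cite{CPST}. Delay equations whose solutions tend to
constants are a classical subject, see Cooke and Yorke~\cite{CoY},
Krisztin~\cite{K}, and Atkinson and Haddock~\cite{AH}. Lemma~\ref{contraction} is an
estimate of Doeblin type, and a scalar form of the shrinking of diameters used for
delayed consensus models by Haskovec~\cite{H}, Rodriguez Cartabia~\cite{RC}, and
Continelli and Pignotti~\cite{CP}. A different contraction in oscillation, for an
integrated voltage profile, is used by Bhattacharya~\cite{B} for the
integrate-and-fire model. The passage from pointwise to $L^1$ convergence is
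Scheff\'e's argument~\cite{S}.

Section~\ref{reduction} derives the equation for $U$ and Section~\ref{convergence}
proves the convergence theorem. Section~\ref{strong}, on which that proof does not
depend, deals with strongly excitatory networks. It shows how far \eqref{hyp} can be
relaxed and gives a short construction of the $2\sigma$-periodic solutions of
\cite{CPST}.

\section{Reduction to a linear delay equation}\label{reduction}

A steady state of \eqref{model} has the form
$n^*(s)=N^*e^{-\int_0^sp(s',N^*)\,ds'}$ and has mass one. This means that
\begin{equation}\label{steady}
n^*(s)=N^*e^{-\varphi(N^*)(s-\sigma)_+},\qquad \sigma N^*+\psi(N^*)=1 .
\end{equation}
The function $\sigma u+\psi(u)$ vanishes at $0$ and exceeds $1$ for $u\ge p_\infty$.
Hence a root $N^*$ exists, all roots lie in $(0,p_\infty)$, and under \eqref{hyp}
there is only one.

For any solution, the method of characteristics gives
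\begin{equation}\label{char}
n(t,s)=N(t-s)\exp\Bigl(-\int_0^s p\bigl(s',N(t-s+s')\bigr)\,ds'\Bigr),
\qquad 0\le s<t .
\end{equation}
In particular $n(t,s)=N(t-s)$ if $s<\sigma\le t$. The boundary condition says that
$\psi(N(t))=\int_\sigma^\infty n(t,s)\,ds$, so \eqref{conserv} becomes
\begin{equation}\label{mass}
\int_{t-\sigma}^tN(\tau)\,d\tau+\psi(N(t))=1,\qquad t\ge\sigma .
\end{equation}
We rewrite this identity in terms of the excess number of discharges, which is the
Lipschitz function
\[
U(t):=\int_0^t\bigl(N(\tau)-N^*\bigr)\,d\tau .
\]

\begin{lem}\label{linear}
Assume \eqref{hyp} and let $\kappa:=\min_{[0,p_\infty]}\psi'>0$. There is a
measurable function $a$ with $0\le a\le1/\kappa$ such that
\begin{equation}\label{delay}
N(t)-N^*=a(t)\bigl(U(t-\sigma)-U(t)\bigr),\qquad t\ge\sigma .
\end{equation}
\end{lem}

\begin{proof}
Subtracting \eqref{steady} from \eqref{mass} gives
$\psi(N(t))-\psi(N^*)=U(t-\sigma)-U(t)$. So we take
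\[
a(t)=\frac{N(t)-N^*}{\psi(N(t))-\psi(N^*)}
\]
if $N(t)\ne N^*$, and $a(t)=0$ otherwise. The bounds follow from the mean value
theorem.
\end{proof}

\section{Exponential convergence to equilibrium}\label{convergence}

The first assertion below is \cite[Theorem~3]{CPST}. The two estimates give the
conjectured exponential rate.

\begin{thm}[\bf Convergence for inhibitory and weakly excitatory networks]\label{main}
Assume \eqref{hyp}, and let $(n^*,N^*)$ be the unique steady state. Every solution
of \eqref{model} satisfies $N(t)\to N^*$ and $n(t)\to n^*$ in $L^1(0,\infty)$ as
$t\to\infty$.

More precisely, define $\lambda>0$ by $e^{-\lambda\sigma}=1-e^{-\sigma/\kappa}$, and
let $0<\mu\le\lambda$ with $\mu<\varphi(N^*)$. Then
\begin{equation}\label{rates}
|N(t)-N^*|\le\frac1\kappa\,e^{-\lambda(t-2\sigma)},\qquad
\|n(t)-n^*\|_{L^1}\le Ce^{-\mu t},\qquad t\ge\sigma,
\end{equation}
where $C$ depends only on $\varphi$, $\sigma$ and $\mu$.
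\end{thm}

The proof rests on the next lemma. We write $I_k=[k\sigma,(k+1)\sigma]$, and
$|U(I_k)|$ denotes the length of the interval $U(I_k)$.

\begin{lem}\label{contraction}
Assume \eqref{hyp}. For every integer $k\ge1$,
\[
U(I_k)\subset U(I_{k-1})\qquad\text{and}\qquad
|U(I_k)|\le\bigl(1-e^{-\sigma/\kappa}\bigr)\,|U(I_{k-1})| .
\]
\end{lem}

\begin{proof}
Let $U(I_{k-1})=[m,M]$ and $\theta=e^{-\sigma/\kappa}$. Since $U'=N-N^*$ almost
everywhere, \eqref{delay} gives
\[
a\,(m-U)\le U'\le a\,(M-U)\qquad\text{a.e.\ on }I_k .
\]
Thus both $w=U-m$ and $w=M-U$ satisfy $w'+aw\ge0$ a.e.\ on $I_k$, and
$w(k\sigma)\ge0$. It follows that
$w(t)\ge e^{-\int_{k\sigma}^ta}\,w(k\sigma)\ge\theta\,w(k\sigma)$ on $I_k$, that is,
\[
m+\theta\bigl(U(k\sigma)-m\bigr)\le U(t)\le M-\theta\bigl(M-U(k\sigma)\bigr),
\qquad t\in I_k .
\]
These two bounds lie in $[m,M]$ and differ by $(1-\theta)(M-m)$.
\end{proof}

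\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The activity.} By \eqref{mass} and \eqref{steady}, $\int_0^\sigma N\le1$ and
$\sigma N^*\le1$. Every increment of $U$ on $I_0$ is thus a difference of two
numbers in $[0,1]$, so $|U(I_0)|\le1$. Let $t\in I_k$ with $k\ge1$. By
Lemma~\ref{contraction}, both $U(t-\sigma)$ and $U(t)$ belong to $U(I_{k-1})$, whose
length is at most $e^{-\lambda(k-1)\sigma}\le e^{-\lambda(t-2\sigma)}$. Then
\eqref{delay} gives the first estimate in \eqref{rates}.

\emph{The density.} Since $N(t)\to N^*$, formula \eqref{char} shows that
$n(t,s)\to n^*(s)$ for every $s$. Both densities have mass one, so
\begin{equation}\label{scheffe}
\|n(t)-n^*\|_{L^1}=2\int_0^\infty\bigl(n^*(s)-n(t,s)\bigr)_+\,ds .
\end{equation}
The integrand is dominated by $n^*$, hence the integral tends to $0$. This completes
the proof of convergence.

\emph{The rate for the density.} We now know that
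$|N(t)-N^*|\le C_1e^{-\lambda t}$ for all $t>0$. For $s<t$, formula \eqref{char}
reads $n(t,s)/n^*(s)=xe^{-y}$, where
\[
x=\frac{N(t-s)}{N^*},\qquad
|y|\le\max_{[0,p_\infty]}|\varphi'|\int_{t-s}^t|N(\tau)-N^*|\,d\tau .
\]
Moreover $1-xe^{-y}\le1-xe^{-|y|}\le|1-x|+|y|\le C_2e^{-\lambda(t-s)}$, where $C_1$
and $C_2\ge1$ depend only on $\varphi$ and $\sigma$. Therefore
\[
\bigl(n^*(s)-n(t,s)\bigr)_+\le C_2\,e^{-\mu(t-s)}\,n^*(s)
\]
for $s<t$, and this inequality is trivial for $s\ge t$. We insert it in
\eqref{scheffe} and note that $\int_0^\infty e^{\mu s}n^*(s)\,ds$ is finite because
$\mu<\varphi(N^*)$.
\end{proof}

\section{Convergence and periodic solutions for strongly excitatory networks}
\label{strong}

We now drop assumption \eqref{hyp}. To pass from an activity to a density we use the
following fact, which is the existence part of \cite[Theorem~2]{CPST}.

\begin{lem}\label{reconstruct}
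Let $N\ge0$ be bounded, measurable and periodic, and suppose that the identity in
\eqref{mass} holds for all $t\in\R$. Then formula \eqref{char}, used for all
$s\ge0$, defines a periodic solution of \eqref{model} with mass one and activity $N$.
\end{lem}

\begin{proof}
By \eqref{mass}, the bounded function $X=\psi(N)$ is Lipschitz and satisfies
$X'+\varphi(N)X=N(t-\sigma)$ almost everywhere. As $\varphi\ge p_0$, we may
integrate from $-\infty$. With $s=t-\tau+\sigma$ we find
\[
\psi(N(t))=\int_{-\infty}^tN(\tau-\sigma)\,e^{-\int_\tau^t\varphi(N)}\,d\tau
=\int_\sigma^\infty n(t,s)\,ds .
\]
This is the boundary condition. Together with \eqref{mass}, it shows that the mass
is one.
\end{proof}

\subsection{A criterion for global convergence}

Only the chords of $\psi$ through the steady state play a role in the proof of
Theorem~\ref{main}. The resulting condition is sharp, up to a borderline case, as
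the step functions introduced in \cite[Theorem~5]{CPST} show.

\begin{thm}[\bf Chord criterion]\label{chord}
Let $N^*$ be a solution of \eqref{steady} and set
\[
\kappa^*:=\inf_{u\in[0,p_\infty],\ u\ne N^*}\frac{\psi(u)-\psi(N^*)}{u-N^*}.
\]
If $\kappa^*>0$, the steady state is unique and the conclusions of
Theorem~\ref{main} hold with $\kappa=\kappa^*$ for every solution, including those
with a discontinuous activity. If $\kappa^*<0$, System~\eqref{model} has a
non-constant $\sigma$-periodic solution.
\end{thm}

\begin{proof}
Let $\kappa^*>0$. On $[0,p_\infty]$ the function $\sigma u+\psi(u)-1$ has the sign
of $u-N^*$, which gives uniqueness. The coefficient in Lemma~\ref{linear} satisfies
$0\le a\le1/\kappa^*$. We made no other use of \eqref{hyp}.

Let $\kappa^*<0$. There are $u_1<u_2$ in $[0,p_\infty]$, one of them equal to $N^*$,
with $\psi(u_1)>\psi(u_2)$. For $v\in(u_1,u_2)$ close enough to $N^*$, the number
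$c:=1-\sigma v=\psi(N^*)-\sigma(v-N^*)$ lies in $(\psi(u_2),\psi(u_1))$. Since
$\psi(0)=0<c<1\le\psi(p_\infty)$, there exist $N_1\in(0,u_1)$ and
$N_2\in(u_2,p_\infty)$ with $\psi(N_1)=\psi(N_2)=c$. As $N_1<v<N_2$, some
$\sigma$-periodic step function with the two values $N_1,N_2$ has mean $v$. It
satisfies \eqref{mass}, and Lemma~\ref{reconstruct} applies.
\end{proof}

\begin{rmk}
For any fixed $\varphi$, strongly excitatory or not, $\kappa^*>0$ when $\sigma$ is
large. Indeed $\psi'(0)>0$, so $\psi'>0$ on some interval $[0,\delta]$, while
$\psi\ge\delta/p_\infty$ beyond $\delta$. If $\sigma>p_\infty/(p_0\delta)$, then
$N^*<1/\sigma<\delta$ and $\psi(N^*)<\delta/p_\infty$.
\end{rmk}

\subsection{Piece-wise monotone periodic solutions by quadrature}

The next statement is \cite[Theorem~6]{CPST}, proved there by a fixed point in a
space of functions. It concerns the differentiated form of \eqref{mass},
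\begin{equation}\label{dde}
\frac{d}{dt}\psi(N(t))=N(t-\sigma)-N(t).
\end{equation}
We keep the shape of the orbit and the final adjustment of the mass from
\cite{CPST}. The fixed point can be avoided because $\psi(N(t))+\psi(N(t+\sigma))$
is constant along a $2\sigma$-periodic solution. This leaves one scalar autonomous
equation.

\begin{thm}[\bf Periodic solutions of period $2\sigma$]
Let $\underline N>0$ be a local minimum of $\psi$, and let $\psi$ be strictly convex
on $(\underline N-\varepsilon,\underline N+\varepsilon)\subset(0,\infty)$. For all
small $\sigma>0$, equation \eqref{dde} has a $2\sigma$-periodic solution $N$, with
$\psi(N)\in W^{1,\infty}(\R)$, which decreases strictly on $(0,2\sigma)$ and jumps
at $\sigma$. If also $\psi(\underline N)<1<\psi(\underline N\pm\varepsilon)$, then
$N$ can be chosen to satisfy \eqref{mass} and to be the activity of a periodic
solution of \eqref{model}.
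\end{thm}

\begin{proof}
The restriction of $\psi$ to $(\underline N-\varepsilon,\underline N+\varepsilon)$
has two continuous inverse branches $g_-<\underline N<g_+$ on the interval
$J=\bigl(\psi(\underline N),\min_\pm\psi(\underline N\pm\varepsilon)\bigr)$, with
$g_-$ strictly decreasing and $g_+$ strictly increasing. Fix $[c_1,c_2]\subset J$
and take $\sigma$ so small that
$[c_1-\varepsilon\sigma,c_2+\varepsilon\sigma]\subset J$. For $c\in[c_1,c_2]$ and
$|z|\le\varepsilon\sigma$, put $D_c(z)=g_+(c+z)-g_-(c-z)$. Since
$0<D_c<2\varepsilon$, there is a unique $h\in(0,\varepsilon\sigma)$ with
\[
\int_{-h}^h\frac{dz}{D_c(z)}=\sigma ,
\]
and $h$ depends continuously on $c$. Define $z\colon[0,\sigma]\to[-h,h]$ by
$t=\int_{z(t)}^hdy/D_c(y)$, so that $z'=-D_c(z)$, $z(0)=h$ and $z(\sigma)=-h$. Let
$N$ be the $2\sigma$-periodic function given by
\[
N(t)=g_+\bigl(c+z(t)\bigr),\qquad N(t+\sigma)=g_-\bigl(c-z(t)\bigr),
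\qquad 0\le t<\sigma .
\]
It decreases strictly on $(0,2\sigma)$ and jumps across $\underline N$ at $\sigma$.
The function $\psi(N)$ goes from $c+h$ to $c-h$ and back without jumps. For
$0<t<\sigma$, its derivative is $z'(t)=N(t+\sigma)-N(t)$ at $t$ and $-z'(t)$ at
$t+\sigma$. Hence $\psi(N)$ is Lipschitz and \eqref{dde} holds.

By \eqref{dde}, the left side of \eqref{mass} is constant in time. Its value at
$t=\sigma$ is
\[
Q(c)=c-h+\int_{-h}^h\frac{g_+(c+z)}{D_c(z)}\,dz .
\]
The function $Q$ is continuous and $|Q(c)-c|\le(\underline N+2\varepsilon)\sigma$.
Under the additional assumption $1\in J$, so we may choose $c_1<1<c_2$. For small
$\sigma$ we then have $Q(c_1)<1<Q(c_2)$. Thus $Q(c)=1$ for some $c$, and we conclude
by Lemma~\ref{reconstruct}.
\end{proof}

\section{Perspectives}

For the firing rate \eqref{rate}, convergence to equilibrium comes down to the
contraction of the range of one scalar function, and Theorem~\ref{chord} decides
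whether a steady state attracts all solutions unless $\kappa^*=0$. We have not
treated this borderline case, and we do not claim that the exponent $\lambda$ is
optimal.

The reduction uses the fact that all neurons outside the refractory period fire at
the same rate. It would be interesting to know whether counting discharges also
gives exponential rates for the general inhibitory networks of \cite{PRS} when a
refractory period is present.

\begin{thebibliography}{99}

\bibitem{AH} F.~V. Atkinson and J.~R. Haddock.
Criteria for asymptotic constancy of solutions of functional differential equations.
\emph{J. Math. Anal. Appl.}, 91:410--423, 1983.

\bibitem{B} D. Bhattacharya.
Global contraction and relaxation in inhibitory noisy integrate-and-fire networks.
arXiv:2612.15302, 2026.

\bibitem{CCT} M.~J. C\'aceres, J.~A. Ca\~nizo, and N. Torres.
On the local stability of the elapsed-time model in terms of the transmission delay
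and interconnection strength. arXiv:2504.17358, 2025.

\bibitem{CPST} M.~J. C\'aceres, B. Perthame, D. Salort, and N. Torres.
An elapsed time model for strongly coupled inhibitory and excitatory neural networks.
arXiv:2103.10737; \emph{Physica D}, 425:132977, 2021.
Statements are numbered as in the arXiv version.

\bibitem{CY} J.~A. Ca\~nizo and H. Yolda\c{s}.
Asymptotic behaviour of neuron population models structured by elapsed-time.
\emph{Nonlinearity}, 32(2):464, 2019.

\bibitem{CR} J.~A. Carrillo and P. Roux.
Nonlinear partial differential equations in neuroscience: from modelling to
mathematical theory. arXiv:2501.06015;
\emph{Math. Models Methods Appl. Sci.}, 35(2):403--584, 2025.

\bibitem{CP} E. Continelli and C. Pignotti.
Consensus for the Hegselmann--Krause model with time variable time delays.
arXiv:2206.12151, 2022.

\bibitem{CoY} K.~L. Cooke and J.~A. Yorke.
Some equations modelling growth processes and gonorrhea epidemics.
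\emph{Math. Biosci.}, 16:75--101, 1973.

\bibitem{H} J. Haskovec.
Direct proof of unconditional asymptotic consensus in the Hegselmann--Krause model
with transmission-type delay. arXiv:2010.14071, 2020.

\bibitem{K} T. Krisztin.
On the convergence of solutions of functional differential equations.
\emph{Acta Sci. Math. (Szeged)}, 43:45--54, 1981.

\bibitem{MW} S. Mischler and Q. Weng.
Relaxation in time elapsed neuron network models in the weak connectivity regime.
\emph{Acta Appl. Math.}, 157:45--74, 2018.

\bibitem{PPD} K. Pakdaman, B. Perthame, and D. Salort.
Dynamics of a structured neuron population.
\emph{Nonlinearity}, 23(1):55--75, 2010.

\bibitem{PRS} B. Perthame, C. Rieutord, and D. Salort.
Strongly nonlinear age structured equation, time-elapsed model and large delays.
arXiv:2503.09157, 2025.

\bibitem{RC} M. Rodriguez Cartabia.
Cucker--Smale model with time delay.
\emph{Discrete Contin. Dyn. Syst.}, 42:2409--2432, 2022.

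\bibitem{S} H. Scheff\'e.
A useful convergence theorem for probability distributions.
\emph{Ann. Math. Statist.}, 18:434--438, 1947.

\end{thebibliography}
\end{document}
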